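# Which hidden symmetries protect a quantum pseudo-spin Hall effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when hidden symmetries protect the edge states of a two-dimensional band insulator. We allow any group of periodic, exponentially local unitary and antiunitary operators that preserve the edge. They need not be on-site, crystalline or of finite order. A local change of basis splits the symmetric Hamiltonians into sectors of four types. The edge can be gapped if and only if the Chern numbers of the complex sectors and the $Z_2$ indices of the quaternionic sectors vanish. The antiunitary translation proposed by Hou and Chen protects nothing, but their optical lattice has a second hidden symmetry that does protect its helical edge. We also give a finite-range hidden symmetry with a momentum-dependent square whose helical edge survives all symmetric boundary disorder and interactions. Exponential locality is essential: with stretched-exponential tails, hidden symmetries protect $Z_n$ insulators for every $n$.

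## I. Introduction

Since the quantized Hall conductance was identified with a Chern number [1], band insulators have been classified by topology as well as by symmetry. Time reversal protects the $Z_2$ quantum spin Hall insulator [2,3], and on-site symmetries in general lead to Dyson's threefold way [4] and the periodic table [5]. Hou [6] found that lattices with hopping phases have hidden symmetries, composed of translation, complex conjugation and sublattice exchange. Hou and Chen [7] asked whether such a symmetry can protect a topological insulator. As a $Z_2$ example they proposed a quantum pseudo-spin Hall (QPSH) insulator in a square optical lattice.

Several cases of this question are understood. An antiunitary half translation gives a $Z_2$ invariant in three dimensions [8], but none in two [9,10], which conflicts with the interpretation in Ref. [7]. Shiozaki has recently classified non-on-site actions of finite groups on free fermions [11]. For a single unitary quantum walk on a chain, Saigo and Sako found a normal form, and Sako determined the intertwiners [12]. Certain non-on-site symmetries of infinite order are known to forbid interactions [13]. These works do not give an edge criterion for an infinite, possibly noncommutative group of momentum-dependent operators that includes antiunitary ones.

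Here we give that criterion. We first reduce any such group to a normal form, which extends Dyson's three types by a fourth (Theorem 1). We then obtain a necessary and sufficient condition for protected edge states (Theorem 2), and find which hidden symmetries admit interactions (Theorem 3). Finally, we show that weakening exponential locality produces $Z_n$ phases (Theorem 4). Throughout, particle number is conserved and the symmetries commute with the Hamiltonian. Reflections and particle-hole symmetries are not treated.

## II. Model

Consider the lattice $\mathbb Z^2$ with $N$ orbitals per cell, and let $\Pi$ project on the half-plane $y\ge0$. An operator is *local* if $\|X(\mathbf r,\mathbf r')\|\le Ce^{-\mu|\mathbf r-\mathbf r'|}$ for some $C,\mu>0$. An operator on the half-plane is an *edge term* if its bound has the additional factor $e^{-\mu y}$. Edge terms form an ideal among the local operators on the half-plane.

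A *hidden symmetry* is an operator $U$ or $UK$ that commutes with the lattice translations and with $\Pi$. Here $U$ is a local unitary and $K$ is complex conjugation. It acts in the same way within each row. With $k=k_x$ and $\hat\psi(k)=\sum_xe^{-ikx}\psi(x)$, its action is
$$
\hat\psi(k)\mapsto U(k)\hat\psi(k)\quad\text{or}\quad \hat\psi(k)\mapsto U(k)\overline{\hat\psi(-k)},
$$
where the symbol $U(k)$ is periodic and real-analytic. Symmetries with a longer period are included by enlarging the cell, and non-on-site conserved charges by exponentiation.

Let $G$ be any group of hidden symmetries and $G_0$ its unitary subgroup. An operator is *symmetric* if it commutes with $G$. Translations need not belong to $G$, so symmetric operators are not assumed periodic. An *edge Hamiltonian* for $H$ is a symmetric self-adjoint operator $\hat H=\Pi H\Pi+B$, with $B$ an edge term.

Our main example is the two-color square lattice of Ref. [7]. Let $\eta=\pm1$ label the sublattice of the site $\mathbf r$, and let $\tau_i$ act on color. The hoppings are
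$$
\langle\mathbf r|H|\mathbf r+\hat x\rangle=it\,e^{-i\eta\gamma}\tau_y,\qquad
\langle\mathbf r|H|\mathbf r+\hat y\rangle=it\,e^{i\eta\gamma}\tau_y,
$$
with $0<\gamma<\pi/2$. There is also a diagonal hopping $-t_1\tau_z$ and an on-site term $\lambda\tau_z$. The Bloch Hamiltonian is
$$
\mathcal H=h_x\,\sigma_x\otimes\tau_y+h_y\,\sigma_y\otimes\tau_y+h_z\,1\otimes\tau_z, \tag{1}
$$
$$
h_x=-2t\cos\gamma\,(\sin k_x+\sin k_y),\qquad h_y=-2t\sin\gamma\,(\sin k_x-\sin k_y),
$$
$$
h_z=\lambda-4t_1\cos k_x\cos k_y .
$$
It commutes with the pseudo-spin $S=\eta\tau_z$ and with $\Upsilon=KT_{\hat x}$, where the translation $T_{\hat x}$ by one site exchanges the sublattices. They satisfy $\Upsilon S=-S\Upsilon$. Both are hidden symmetries in our sense for a $2\times2$ cell.

## III. Hidden symmetry

We use two standard facts.

- A Hermitian matrix that is real-analytic on $\mathbb R$ has a real-analytic orthonormal eigenbasis on $\mathbb R$. This is Rellich's theorem [14].
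- A real-analytic Hermitian vector bundle over a circle has a real-analytic orthonormal frame. Indeed, it extends to a holomorphic bundle over an annulus, which is trivial [15], and one applies Gram–Schmidt on the circle.

### A. Three lemmas

A *family* is a finite-dimensional unitary representation $\pi_k$ of $G_0$ whose entries are real-analytic in $k\in\mathbb R$. It need not be periodic. Two families are *equivalent* if an analytic unitary matrix function intertwines them. A family is *irreducible* if all its analytic self-intertwiners are scalar functions.

**Lemma 1.**
(i) For families $\pi,\pi'$ there are analytic intertwiners $J_1(k),\dots,J_r(k)$, orthonormal in the trace inner product, that span $\mathrm{Hom}(\pi_k,\pi'_k)$ for all $k$ outside a discrete set.
(ii) Every family is equivalent to a direct sum of irreducible families.
(iii) For irreducible $\pi,\pi'$, either $r=0$, or $r=1$ and the two are equivalent.

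*Proof.* (i) For a finite set $A\subset G_0$, apply Rellich's theorem to the quadratic form $\sum_{g\in A}\|\pi'_k(g)J-J\pi_k(g)\|^2$. Let $r(A)$ count the eigenvalues that vanish identically. The others vanish only on a discrete set. Choose $A$ with $r(A)$ minimal. Adding any $g$ to $A$ then leaves the kernel unchanged outside a discrete set. The $r(A)$ null eigenvectors therefore intertwine $g$ there, and everywhere by continuity.

(ii) A reducible family has a nonscalar Hermitian analytic self-intertwiner. Its Rellich eigenvectors, grouped by eigenvalue function, split the family. Induction on the dimension finishes the proof.

(iii) The matrices $J_i^\dagger J_j$ and $J_iJ_i^\dagger$ are scalar. So each $J_i$ is a constant multiple of a unitary, and two of them cannot be orthogonal. ∎

Thus an irreducible family is an irreducible representation outside a discrete set of $k$. Two irreducible families are equivalent exactly when they have a nonzero intertwiner at every $k$, and exactly when their characters agree.

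The next lemma controls perturbations that are not periodic. It extends the intertwiner analysis of Ref. [12] to groups and to many-body vertices. A chain $a\mathbb Z$ carries symbols of period $2\pi/a$.

**Lemma 2.** Let $X(x_1,\dots,x_s)$, with $x_i\in a_i\mathbb Z$, be a tensor bounded by $C\exp(-\mu\sum_i|x_i-x_1|)$. Suppose that $X$ is invariant when $G_0$ acts on leg $i$ by convolution with a periodic family $\rho^i_k$. Let $Q$ be the set of $q\in\mathbb R$ such that $\bigotimes_i\rho^i_{k_i}$ has a nonzero invariant vector whenever $\sum_ik_i=q$.

If $Q$ is empty, then $X=0$. If all $a_i=a$ and $Q\subset(2\pi/a)\mathbb Z$, then $X$ is translation invariant.

*Proof.* For $\kappa=(k_2,\dots,k_s)$ put
$$
\xi(x_1;\kappa)=\sum_{x_2,\dots,x_s}X(x_1,\dots,x_s)\,e^{-i\sum_{j\ge2}k_j(x_j-x_1)} .
$$
This is bounded in $x_1$ and analytic in $\kappa$, uniformly in a complex strip. Its Fourier transform in $x_1$ is a distribution $\hat\xi(q;\kappa)$ in $q$. Invariance reads $R_g\hat\xi=\hat\xi$, where $R_g=\bigotimes_i\rho^i_{k_i}(g)$ and $k_1=q-\sum_{j\ge2}k_j$.

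Let $q_0\notin Q$. At some $\kappa_0$ there is no invariant vector, so a finite sum $\sum_g(R_g-1)^\dagger(R_g-1)$ is invertible near $(q_0,\kappa_0)$. Hence $\hat\xi$ vanishes near $q_0$ for all $\kappa$ near $\kappa_0$. Its pairing with a smooth test function supported near $q_0$ is analytic in $\kappa$, and so vanishes for every $\kappa$.

The support of $\hat\xi(\cdot\,;\kappa)$ therefore lies in $Q$, which gives the first claim. In the second case $\xi$ is a polynomial in $x_1$. It is bounded, so it is constant. ∎

For an operator intertwining $\pi$ with $\pi'$, the two legs carry $\pi'_k$ and $\overline{\pi_{-k}}$. Then $Q$ consists of those $q$ for which $\mathrm{Hom}(\pi_k,\pi'_{k+q})\ne0$ for all $k$.

**Lemma 3.** Let $E,E'$ be Hermitian bundles of equal rank, with continuous antiunitary maps $\Theta,\Theta'$ covering $\mathbf k\to-\mathbf k$. Suppose that $\Theta^2$ and $\Theta'^2$ are the same scalar function.

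(i) Over a circle, there is a continuous unitary $F:E'\to E$ with $\Theta F=F\Theta'$.
(ii) Over a circle or a torus, let $E'$ be trivial, let $E$ be the range of an analytic periodic projector, and let $\Theta,\Theta'$ be analytic. Then any such continuous $F$ can be replaced by an analytic one.

*Proof.* (i) At each of the two fixed points, $\Theta$ and $\Theta'$ have the same square $\pm1$, so they are unitarily equivalent. Join the two equivalences along half of the circle, using that the unitary group is connected. Define $F$ on the other half as $\Theta F\Theta'^{-1}$.

(ii) Approximate $F$ uniformly by a trigonometric polynomial and project it into $E$, obtaining $F_1$. Since the squares agree, $F_2=(F_1+\Theta F_1\Theta'^{-1})/2$ is equivariant. It is close to $F$, so we can take $F_2(F_2^\dagger F_2)^{-1/2}$. ∎

### B. Normal form

**Theorem 1.** There is a local unitary $W$, acting in the same way within each row, that maps a row onto a finite sum of *sectors* $\ell^2(a_\alpha\mathbb Z;\mathbb C^{d_\alpha}\otimes\mathbb C^{m_\alpha})$ with the following property. A local operator $X$ on the plane or the half-plane is symmetric if and only if
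$$
WXW^\dagger=\bigoplus_\alpha 1\otimes h_\alpha, \tag{2}
$$
where the $h_\alpha$ are local and obey the conditions below.

Each sector is flat or dispersive. In a *dispersive* sector, $h_\alpha$ must have period $a_\alpha$ along $x$. In a *flat* sector there is no such condition, $a_\alpha=1$, and $W$ commutes with translations. Each sector also has one of four types:

| Type | $h_\alpha$ must commute with | Square of this operator |
|---|---|---|
| complex | nothing further | none |
| real | $K$ | $+1$ |
| quaternionic | $(i\sigma_y\otimes1)K$ | $-1$ |
| mixed (dispersive only) | $\left[\begin{pmatrix}0&e^{-ia_\alpha k}\\1&0\end{pmatrix}\otimes1\right]K$ | $e^{-ia_\alpha k}$ |

If $G\ne G_0$, the complex sectors come in pairs, and the operator in one determines that in the other.

*Proof. Step 1: construction of the sectors.* Decompose the family of symbols of $G_0$ by Lemma 1. Let $E_j(k)$ be the analytic projector on all copies of the irreducible family $\pi^j$. The shift $k\to k+2\pi$ permutes the $E_j$.

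In each cycle of this permutation, of length $n$ say, choose one $j$ and a $2\pi n$-periodic analytic orthonormal frame $\Phi_j$ of $E_j$. Since $\sum_jE_j=1$, the maps $\hat\psi\mapsto\Phi_j^\dagger\hat\psi$, suitably normalized, form a unitary onto a sum of chains of spacing $1/n$. This unitary is local because $\Phi_j$ is analytic and periodic. Each chain carries a multiple of one $\pi^j$.

The shifts $q$ for which $\pi^j_{k+q}$ is equivalent to $\pi^j_k$ are the common periods of the character. They form a closed subgroup of $\mathbb R$ containing $2\pi n$, so there are two cases.

- The subgroup is $\mathbb R$. Then $n=1$ and $\pi^j$ is equivalent to a constant family, which we use in its place. This is the flat case, and we set $p=2\pi$.
- The subgroup is $p\mathbb Z$, with $2\pi n=rp$ for an integer $r$. This is the dispersive case.

Among dispersive families related by a shift, choose one representative $\pi$. Multiplying the wave function by $e^{-iqx}$ shifts $k$, so we can arrange that each of the corresponding chains carries a multiple of $\pi$. Next, group $r$ neighboring sites into a cell of length $a=r/n=2\pi/p$. The new symbol is equivalent to the direct sum of the old one at $k,k+p,\dots,k+(r-1)p$, so it is again a multiple of $\pi$. Chains with the same $\pi$ now have the same spacing, and we merge them into one sector.

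The equivalence between $\pi_k$ and $\pi_{k+p}$ defines an analytic bundle over $\mathbb R/p\mathbb Z$. In an analytic frame of this bundle, $\pi$ is $p$-periodic. The intertwiners of Lemma 1(i), from $\pi$ into the sector, span another analytic bundle over this circle. A frame of it brings the symbols to the form $\pi^\alpha_k\otimes1$. All these changes of basis are local, and no two $\pi^\alpha$ are equivalent under any shift.

*Step 2: the unitary symmetries.* Apply Lemma 2 to the block of $X$ between any two rows. Between different sectors $Q$ is empty, so the block vanishes. Within a dispersive sector $Q=p\mathbb Z$, so the block is a convolution. Its symbol has the form $1\otimes h(k)$ by Schur's lemma and continuity. Within a flat sector, Schur's lemma applies directly to each matrix element. Conversely, all these operators commute with $G_0$. If $G=G_0$, the proof is complete.

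*Step 3: the antiunitary symmetries.* Fix $\Upsilon\in G\setminus G_0$ and write it in the new basis as $\tilde UK$, with $\tilde U$ local. Then $\tilde U$ intertwines the representations $g\mapsto KgK$ and $g\mapsto\Upsilon g\Upsilon^{-1}$ of $G_0$. Their symbols are multiples of
$$
\overline{\pi^\beta_{-k}(g)}\qquad\text{and}\qquad \pi^\alpha_k(\Upsilon g\Upsilon^{-1}).
$$
Each list consists of irreducible families that are mutually inequivalent under shifts. By Lemma 2, $\tilde U$ has at most one nonzero block in each row and column of sectors. So $\Upsilon$ permutes the sectors, and the permutation is an involution because $\Upsilon^2\in G_0$. On a pair of exchanged sectors, $\Upsilon$ only determines one block of $X$ from the other. These are the complex sectors.

Now let $\Upsilon$ fix a sector. The two families above then agree up to a shift $c$. In the dispersive case, moving the origin of $k$ by $c/2$ makes $c=0$, and Lemma 2 shows that $\tilde U$ is a convolution. In the flat case it already is one. By Schur's lemma its symbol is $\upsilon(k)\otimes u(k)$. Here $\upsilon$ is a periodic analytic unitary intertwiner of the two families, chosen constant in the flat case.

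Thus $1\otimes h$ commutes with $\Upsilon$ exactly when $h$ commutes with $\Theta=uK$. Since $\Upsilon^2$ acts as $\pi_k(\Upsilon^2)\otimes1$, the square $\Theta^2=\theta(k)$ is a scalar. It satisfies $\theta(-k)=\overline{\theta(k)}$ because $\Theta$ commutes with its square. In the flat case $\theta$ is constant, so it equals $\pm1$.

In the dispersive case write $\theta=\theta(0)e^{i\phi}$, with $\phi$ odd and $\phi(k+p)=\phi(k)+2\pi\ell$. We may replace $\Theta$ by $e^{i\chi(k)}\Theta$, with $\chi$ odd and $e^{i\chi}$ periodic. This leaves the condition on $h$ unchanged and multiplies $\theta$ by $e^{2i\chi}$.

- For even $\ell$, take $\chi=-\phi/2$. Then $\theta=\pm1$.
- For odd $\ell$, take $\chi=-(\phi+ak)/2$. Then $\theta=\pm e^{-iak}$, and shifting $k$ by $p/2$ if necessary removes the sign.

Finally, $m_\alpha$ is even whenever $\theta=-1$ at a fixed point. Lemma 3 therefore brings $\Theta$ to the tabulated form by a local unitary. ∎

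The proof never uses the number of directions transverse to $x$. Theorem 1 thus holds in every dimension.

### C. A single antiunitary symmetry

Let $G$ be generated by one antiunitary $\Upsilon$. The irreducible families are then the *branches* $\zeta(k)$ of $\Upsilon^2$, that is, its eigenvalues continued analytically along $\mathbb R$. In Step 3 we can take $\upsilon=1$, so $\theta$ is a shift of $\zeta$. This gives the following rule.

- A constant branch is real if $\zeta=1$, quaternionic if $\zeta=-1$, and complex otherwise.
- A nonconstant branch of smallest period $p$ is complex unless $\zeta(c-k)=\overline{\zeta(k)}$ for some $c$.
- If such a $c$ exists, consider the two signs $\zeta(c/2)$ and $\zeta(c/2+p/2)$. The branch is real if both are $+1$, quaternionic if both are $-1$, and mixed if they differ.

In particular, a linear branch $\zeta=e^{i(\varphi-vk)}$ with $v\ne0$ is always mixed: take $c=2\varphi/v$ and $p=2\pi/|v|$.

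## IV. Quantum pseudo-spin Hall effect

### A. Criterion for protected edge states

Let $H$ be a local, symmetric, periodic Hamiltonian with a gap $\Delta=(E_-,E_+)$. Each $h_\alpha$ in Eq. (2) is then periodic and gapped. A complex sector has a Chern number $C_\alpha$. A quaternionic sector has a Fu–Kane index $\nu_\alpha\in Z_2$ [3], whose definition is recalled in the proof below.

**Theorem 2.**
(a) If all $C_\alpha$ and $\nu_\alpha$ vanish, some edge Hamiltonian has no spectrum in $\Delta$.
(b) Otherwise, the absolutely continuous spectrum of every edge Hamiltonian contains $\Delta$.

*Proof of (a).* We treat each sector separately, and only one member of each complex pair. Let $P(\mathbf k)$ be the Fermi projector of $h=h_\alpha$. We first construct an analytic periodic frame $F(\mathbf k)$ with
$$
F^\dagger F=1,\qquad FF^\dagger=P,\qquad \Theta F=F\Theta_0 . \tag{3}
$$
Here $\Theta_0$ is the tabulated operator on a trivial bundle of the same rank as $P$. In a complex sector the last condition is absent. There a continuous frame exists because $C_\alpha=0$, and it can be made analytic as in Lemma 3(ii), without the averaging.

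For the other types, Lemma 3(i) gives equivariant frames $F_0(k_y)$ and $F_1(k_y)$ on the lines $k_x=0$ and $k_x=p/2$. Extend $F_0$ continuously across the cylinder $0\le k_x\le p/2$. It arrives as $F_1D$ for a unitary loop $D(k_y)$. Define the *mismatch* $w$ as the winding number of $\det D$. A frame on the cylinder with boundary values $F_0$ and $F_1$ exists exactly when $w=0$.

In a real or mixed sector, $\Theta_0^2=1$ on the line $k_x=0$. In a basis where $\Theta_0=K$ on that line, replace $F_0$ by $F_0\,\mathrm{diag}(e^{-iwk_y},1,\dots,1)$. This frame is equivariant and has zero mismatch.

In a quaternionic sector, multiplying one Kramers pair by $e^{i\ell k_y}$ changes $w$ by $2\ell$. No equivariant change of frame alters its parity. Indeed, the determinant of such a change is conjugated by $k_y\to-k_y$ and equals $1$ at $k_y=0,\pi$, so its winding number is even. The parity
$$
\nu_\alpha=w \bmod 2
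$$
is the obstruction form of the Fu–Kane index. If it vanishes, we can again make $w=0$.

Extending the frame to the other cylinder by $\Theta$ and applying Lemma 3(ii) gives Eq. (3).

We now terminate the sample in the Wannier basis given by $F$, an idea also used in Refs. [11,16]. In real space $F$ is a local isometry. Let $\Pi_L$ project on $y\ge L$, and put $Y=\Pi F\Pi_L$. Then
$$
Y^\dagger Y=\Pi_L-Z,\qquad Z=\Pi_LF^\dagger(1-\Pi)F\Pi_L .
$$
The kernel of $Z$ is bounded by $Ce^{-\mu(|\mathbf r-\mathbf r'|+y+y')}$ and supported on $y,y'\ge L$, with $C,\mu$ independent of $L$. For large $L$ the Neumann series therefore converges in an exponentially weighted norm. So $(Y^\dagger Y)^{-1}$ differs from $\Pi_L$ by an edge term.

Consequently $\hat P=Y(Y^\dagger Y)^{-1}Y^\dagger$ is a projector that differs from $\Pi P\Pi$ by an edge term. It is periodic along $x$, and it commutes with $\Theta$ when $\Theta$ is present. Define
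$$
h_-=hP+E_-(1-P)\le E_-,\qquad h_+=h(1-P)+E_+P\ge E_+,
$$
$$
\hat h=\hat P\,h_-\,\hat P+(\Pi-\hat P)\,h_+\,(\Pi-\hat P). \tag{4}
$$
Modulo edge terms, $\hat h$ equals $\Pi[Ph_-P+(1-P)h_+(1-P)]\Pi=\Pi h\Pi$. Its two blocks lie at or below $E_-$ and at or above $E_+$. Inserting these operators in Eq. (2) proves (a).

*Proof of (b).* By Theorem 1, every edge Hamiltonian splits into blocks $\hat h_\alpha=\Pi h_\alpha\Pi+B_\alpha$, with $B_\alpha$ an edge term. For a local $h_\alpha$ with gap $\Delta$, it is known that $\Delta\subset\sigma_{\rm ac}(\hat h_\alpha)$ in two cases:

- the Chern index is nonzero [17];
- $h_\alpha$ and $\hat h_\alpha$ commute with an on-site antiunitary of square $-1$, and the $Z_2$ index is nonzero [18].

For periodic $h_\alpha$, the real-space indices in these theorems are $\pm C_\alpha$ and $\nu_\alpha$ [19]. One of the two cases therefore applies. ∎

Part (b) also holds for a disordered gapped bulk, with the real-space indices.

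Theorem 2 and Sec. III C rule out a large class of proposals. Suppose that $\Upsilon$ is composed of $K$, orbital permutations, periodic phases and translations along $x$, which may depend on the orbital. Each cycle of orbitals under $\Upsilon^2$ gives linear branches, with $v$ the mean displacement along the cycle. If every cycle has nonzero displacement, all sectors are mixed, and $\Upsilon$ alone protects no edge states.

### B. The lattice of Hou and Chen

For $\Upsilon=KT_{\hat x}$ we have $\Upsilon^2=T_{2\hat x}$, so there is a single mixed sector. The protection claimed in Ref. [7] therefore fails, in agreement with Refs. [9,10].

This can be seen directly. The uniform term $\tau_x$ commutes with $\Upsilon$ and anticommutes with every term of $H$. Hence $H\cos s+t\tau_x\sin s$, for $0\le s\le\pi/2$, is a gapped symmetric path from any gapped $H$ to an atomic insulator. On the half-plane,
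$$
(\Pi H\Pi+\Omega\tau_x)^2=(\Pi H\Pi)^2+\Omega^2, \tag{5}
$$
so an arbitrarily small $\Omega$ gaps the edge.

The invariant of Ref. [7] is a product of Pfaffian signs at the two points $X_{1,2}=(\pi/2,\pm\pi/2)$, and it is gauge dependent. Multiplying one occupied Bloch function by the periodic phase $e^{i(k_x+k_y)}$ leaves the determinant of the sewing matrix unchanged. It reverses the Pfaffian at $X_1$ but not at $X_2$.

The same lattice has another hidden symmetry. With $S_\pm=(1\pm S)/2$, define
$$
\Xi=\Upsilon S_+-\Upsilon^{-1}S_- . \tag{6}
$$
This antiunitary operator commutes with $H$. It combines conjugation with a translation whose direction depends on sublattice and color. From $\Upsilon S_\pm=S_\mp\Upsilon$ we get $\Xi^2=-1$, so $\Xi$ has one flat quaternionic sector. Since $\Xi$ exchanges the two pseudo-spins, $\nu$ is the parity of the Chern number $C_+$ of the block $S=+1$.

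That block is a two-band model with vector $(-h_y,h_x,h_z)$. On $[-\pi,\pi]^2$, which covers the Brillouin zone twice, $(h_x,h_y)$ has four zeros. Two have $h_z=\lambda-4t_1$. The other two have the opposite Jacobian sign and $h_z=\lambda+4t_1$. Thus
$$
|C_+|=\tfrac12\left|\mathrm{sgn}(\lambda+4t_1)-\mathrm{sgn}(\lambda-4t_1)\right| ,
$$
and $\nu=1$ exactly when $|\lambda|<4|t_1|$.

The phase diagram of Ref. [7] is therefore that of a true $Z_2$ phase protected by $\Xi$. The protection holds against every $\Xi$-symmetric edge term, including disordered terms that violate pseudo-spin conservation.

### C. Interactions

Consider formal sums of normal-ordered, number-conserving monomials in the fermion operators. In each degree, we require only that the antisymmetrized coefficient be bounded by $Ce^{-\mu\,\mathrm{diam}}$, where $\mathrm{diam}$ is the diameter of the monomial. A hidden symmetry preserves normal order and degree, so invariance is a separate condition on each coefficient.

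**Theorem 3.** Let $V\in G_0$, and write a symmetric many-body Hamiltonian in the sectors of the group generated by $V$. In each nonzero term of degree at least four, all legs lie on linear branches $e^{i(\varphi-vk)}$ with a common $v$, possibly zero. If $V$ has no linear branch, every symmetric many-body Hamiltonian is quadratic.

*Proof.* Write the branch on leg $i$ as $e^{i\omega_i(k)}$. In Lemma 2, a creation leg carries the phase $\omega_i(k_i)$ and an annihilation leg carries $-\omega_i(-k_i)$. For a nonzero term, the sum of these phases lies in $2\pi\mathbb Z$ on a whole hyperplane $\sum_ik_i=q$. Differentiating within the hyperplane gives $\omega_i'(\pm k_i)=\omega_j'(\pm k_j)$. With more than two legs, $k_i$ and $k_j$ vary independently. All the derivatives are thus one constant. ∎

This is a lattice analogue of the Coleman–Mandula theorem. Reference [13] reaches the same conclusion for specific symmetries built from Majorana translations.

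As an application, let $O_\beta$ be the real $2\times2$ rotation by an angle $0<\beta<\pi/4$. On eight orbitals define the finite-range antiunitary operator
$$
\Upsilon_\beta=(R\otimes i\sigma_y\otimes1_2)K,\qquad
R(k)=\begin{pmatrix}e^{ik}&0\\0&1\end{pmatrix}O_\beta\begin{pmatrix}e^{-ik}&0\\0&1\end{pmatrix}O_\beta^{-1}. \tag{7}
$$
The operator $R$ is real in position space, so $\Upsilon_\beta^2=-R^2\otimes1$. Since $\det R=1$ and $\mathrm{tr}\,R=2-4\sin^2\beta\,\sin^2(k/2)$, its eigenvalues are $e^{\pm i\omega}$ with
$$
\sin(\omega/2)=\sin\beta\,\sin(k/2).
$$

The branches of $\Upsilon_\beta^2$ are $\zeta=-e^{2i\omega(k)}$ and its shift by $2\pi$. Because $|2\omega|<\pi$, the smallest period is $4\pi$. Moreover, $\zeta(-k)=\overline{\zeta(k)}$ and $\zeta(0)=\zeta(2\pi)=-1$. There is thus one dispersive quaternionic sector, with $a=1/2$ and $m=4$. Taking for $h$ any four-band quantum spin Hall Hamiltonian [20] gives a local symmetric insulator with $\nu=1$.

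This is a helical insulator of the kind sought in Ref. [7]. Its protecting symmetry has a momentum-dependent square, and no element of the group squares to $-1$. The branch $\zeta$ is not linear. By Theorems 1–3, the symmetry excludes disorder along the edge and all interactions, and the quadratic terms that remain cannot open a gap. An edge protected by ordinary time reversal, in contrast, can be gapped by strong symmetric interactions through spontaneous symmetry breaking [21].

## V. $Z_n$ topological invariant

The restriction to $Z$ and $Z_2$ comes from analyticity. In this section we replace exponential decay, for all operators, by decay faster than every power. Symbols are then smooth.

Fix $n\ge2$ and take orbitals $\mathbb C^n\otimes\mathbb C^m$. Let $f(k)$ be smooth and periodic. Take it positive on two open arcs around $0$ and $\pi$ with disjoint closures, and zero elsewhere. Let $G_n$ be generated by the translation along $x$ and the operators
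$$
e^{if(k)A}\otimes1,\qquad A=A^\dagger\in M_n(\mathbb C).
$$
With $f$ in a suitable Gevrey class, these operators decay as $e^{-c|x|^b}$ for any prescribed $b<1$. An operator is symmetric exactly when it is periodic along $x$ and has the form $1_n\otimes h(k_x)$ on the two arcs.

For a periodic symmetric insulator, choose frames $1_n\otimes F_0$ and $1_n\otimes F_\pi$ of the Fermi projector $P$ on the lines $k_x=0,\pi$. Let $w_+$ and $w_-$ be their mismatches across $[0,\pi]$ and $[\pi,2\pi]$. The sum $C=w_++w_-$ is the Chern number, up to sign convention. Changing $F_0$ or $F_\pi$ changes $(w_+,w_-)$ by $(n\ell,-n\ell)$, and every integer $\ell$ occurs. Hence
$$
\nu_n=w_+\bmod n \tag{8}
$$
is gauge invariant, and it is additive under stacking.

**Theorem 4.** Every value of $\nu_n\in Z_n$ occurs with $C=0$. If $(C,\nu_n)\ne(0,0)$, the spectrum of every edge Hamiltonian contains $\Delta$. If $(C,\nu_n)=(0,0)$, some edge Hamiltonian has no spectrum in $\Delta$.

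*Proof.* For existence, take $m=2$ and
$$
H=\mathbf d(\mathbf k)\cdot\boldsymbol\sigma\oplus\sigma_z\oplus\dots\oplus\sigma_z ,
$$
with $n$ summands. Here $\mathbf d$ is a smooth unit vector, equal to $\hat z$ when $k_x$ lies in the two arcs, with degrees $\ell$ and $-\ell$ on the two remaining cylinders. Then $C=0$ and $w_+=\pm\ell$.

Next suppose that some $E\in\Delta$ is not in the spectrum of an edge Hamiltonian $\hat H$. The projector $\hat P(k_x)$ on the spectrum of $\hat H(k_x)$ below $E$ is norm continuous. It differs from $\Pi P(k_x)\Pi$ by a compact operator, and it has the form $1_n\otimes\hat p$ at $k_x=0,\pi$.

Extend $1_n\otimes F_0$ to a continuous frame $F$ over $[0,\pi]$, so that $F=(1_n\otimes F_\pi)D$ at $k_x=\pi$. The operator $\hat P\,\Pi F\Pi$, as a map into the range of $\hat P$, is unitary modulo compact operators. Its Fredholm index is therefore independent of $k_x$.

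At $k_x=0$ the index is a multiple of $n$. At $k_x=\pi$ the operator equals $[\hat P\,\Pi(1_n\otimes F_\pi)\Pi]\,[\Pi D\Pi]$ modulo compact operators. The first factor has index divisible by $n$. The second has index $\pm w_+$ by the Toeplitz index theorem. Hence $\nu_n=0$. The same argument over $[0,2\pi]$ gives $C=0$.

Finally, let $C=\nu_n=0$, and choose $F_\pi$ so that $w_+=w_-=0$. Extend the two frames smoothly over the closed arcs, keeping the form $1_n\otimes F'$. They then extend smoothly over the remaining cylinders, because both mismatches vanish. The resulting frame intertwines the actions of $G_n$, so Eq. (4) gives a symmetric gapped edge. The only estimate that changes is the one for
$$
(Y^\dagger Y)^{-1}-\Pi_L=Z+Z(1-Z)^{-1}Z .
$$
This is an edge term because $Z$ is smooth in $k_x$ and decays rapidly in both $y$ and $y'$. ∎

The mechanism is simple. For $\nu_n=1$ and $C=0$, a right mover and a left mover can be placed in opposite halves of the edge Brillouin zone. Neither can be pushed alone across an arc on which all levels are $n$-fold degenerate, but $n$ copies can. The same mechanism gives dimension-drop algebras their torsion in K-theory [22]. An analytic symmetry cannot act in this way, since a degeneracy that it imposes on an arc persists at every momentum.

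## VI. Techniques for experimental detection

The lattice (1) allows a direct test of which symmetry protects its edge. A uniform Rabi coupling $\Omega\tau_x$ preserves $\Upsilon$. By Eq. (5), it opens a gap of at least $2|\Omega|$ at a sharp edge.

The coupling $\Omega(\tau_x+\Xi\tau_x\Xi^{-1})$ contains an additional color-changing hop by two sites. It also violates pseudo-spin conservation, but it preserves $\Xi$. By Theorem 2, it leaves the edge along $x$ gapless as long as the bulk gap stays open. Bragg spectroscopy of the edge states [23] could distinguish the two cases. The symmetries in Eq. (7) and Sec. V are engineered, and we do not propose an implementation for them.

## VII. Conclusion

Every group of periodic, exponentially local hidden symmetries that preserves an edge reduces to complex, real, quaternionic and mixed sectors. Only the complex and quaternionic sectors protect edge states in two dimensions, and their indices are the only obstructions to a gapped edge. For one antiunitary symmetry, the types can be read from the eigenvalues of its square.

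The QPSH lattice of Hou and Chen is protected by the operator $\Xi$ of Eq. (6), and not by the antiunitary translation $\Upsilon$. Hidden symmetries with no linear branch can protect helical edges while forbidding all interactions. Beyond exponential locality the classification changes, and $Z_n$ insulators appear for every $n$.
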